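\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{convention}[thm]{Convention}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\St}{\mathcal{H}(\mu)}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\fib}{\operatorname{fib}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\pr}{\operatorname{pr}}

\begin{document}
\title[A short proof of Ax-Schanuel in genus zero]{A short proof of Ax-Schanuel for strata of differentials in genus zero}
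\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Benirschke's Ax-Schanuel theorem for strata of differentials in genus zero. It rests on the constant rank theorem and a residue computation, quotes no transcendence theorem, and uses no differential algebra. The argument applies to every irreducible subvariety of a stratum, and the dimension criterion for bi-algebraic varieties follows directly.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

Fix a partition $\mu$ of $-2$, and let $\St$ be the {\em stratum} of rational differentials on $\PP^1$ with marked zeros and poles of orders $\mu$. It is an algebraic variety. Integration along a basis of relative homology gives local holomorphic coordinates $\phi$ with values in $\calP=\CC^{\dim\St}$, the {\em period coordinates}. Benirschke \cite{Benirschke} proved an Ax-Schanuel theorem, which locates the unexpected algebraic relations between a differential and its periods. Our purpose is to give an elementary proof of it.

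In genus zero, the transcendence of periods comes from logarithms alone. There are algebraic maps
\[
w:\St\to(\CC^*)^k,\qquad A:\St\times\CC^k\to\calP
\]
such that $\phi(s)=A(s,\theta(s))$ for a branch $\theta$ of $\frac{1}{2\pi i}\log w$. The {\em twisted algebraic period map} $A$ is affine-linear in the second variable, and its linear part depends only on the vector $R(s)$ of residues. A {\em residue coset} is, up to passing to irreducible components, a subvariety obtained by fixing the values of some monomials in $w$ and imposing algebraic equations on $R$. The precise definitions are recalled in Sections \ref{sec:periods} and \ref{sec:setup}.

For an irreducible algebraic subvariety $S\subseteq\St$ we use the following notation.
\begin{itemize}
\item $\pi:\widetilde S\to S$ is the universal covering, on which $\theta$ and $\phi$ are single-valued.
\item $V\subseteq\CC^k$ is the smallest translate of a rational subspace containing $\theta(\widetilde S)$.
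\item $\Omega=\{(s,A(s,v))\,|\,s\in S,\ v\in V\}$, with projection $\pr_1:\Omega\to S$.
\item $\Sigma=(\pi\times\phi)(\widetilde S)\subseteq\Omega$ is the graph of the periods.
\item $\fib(S)$, the {\em fiber rank}, is the largest dimension of a fiber of $\pr_1$.
\end{itemize}

\begin{thm}[Ax-Schanuel in genus zero]\label{thm:ax}
Let $S\subseteq\St$ be an irreducible algebraic subvariety, $Z\subseteq\Omega$ an algebraic variety, and $U$ an irreducible analytic component of $Z\cap\Sigma$ with
\begin{equation}\label{eq:atypical}
\codim_\Omega U<\codim_\Omega Z+\codim_\Omega\Sigma.
\end{equation}
Then $\pr_1(U)$ lies in a residue coset $S'$ with $\fib(S')<\fib(S)$. In particular $S'$ is proper, that is, $S'\cap S\subsetneq S$.
\end{thm}

Taking $S$ to be a residue coset gives \cite[Thm.~1.1]{Benirschke}. The meaning of ``proper'' is discussed in Section \ref{sec:example}.

The bi-algebraic point of view on strata goes back to Klingler and Lerer \cite{KlinglerLerer}. Bakker and Tsimerman \cite{BakkerTsimerman} proved an Ax-Schanuel theorem for periods of variations of mixed Hodge structure, both by o-minimality and from the theorem on principal connections of Bl\'azquez-Sanz, Casale, Freitag and Nagloo \cite{BCFN}. Baldi \cite[\S 9]{Baldi} discusses meromorphic strata in that framework. The proof in \cite{Benirschke} is a reduction to a version in families of Ax's theorem \cite{Ax} on the exponential function, which is quoted there.

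\subsection{A lower bound for Zariski closures}
We deduce Theorem \ref{thm:ax} from an inequality in which $S$ does not appear.

\begin{thm}\label{thm:bound}
Let $B$ be a connected complex submanifold of a period chart of $\St$, and $X\subseteq\St$ its Zariski closure. If an algebraic variety $Z\subseteq\St\times\calP$ contains the graph of $\phi|_B$, then
\[
\dim Z\geq\dim B+\fib(X).
\]
\end{thm}

The idea is as follows. Let $Y$ be the Zariski closure of the graph of $\theta|_B$. The map $h(s,v)=\theta(s)-v$ is only holomorphic on $Y$, but its differential is algebraic. Near a general point of the graph, $h$ is a submersion onto a manifold $M$, so the image of $dh$ is the tangent space $\calT_0M$ at all nearby points where $h=0$. These points are Zariski dense, so $dh$ takes values in $\calT_0M$ everywhere. Its residues then lie in $\calT_0M$ as well, and this bounds $\dim Y$ from below.

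The simplification lies in the use of $M$. Ax's proof, also in the streamlined form given by Kirby \cite{Kirby} and Pillay \cite{Pillay}, passes to a differential field and constructs a Lie derivative on its K\"ahler differentials. It then checks that the components of $dh$ are horizontal and descends linear relations among horizontal elements to the constants. Here one application of the constant rank theorem replaces these steps, and no passage from differential fields back to families of varieties is needed. The other inputs are the identity theorem, the theorem on fiber dimensions, and the fact that a rational function without poles on a normal projective variety is constant.

Several ingredients are borrowed. The form $dh$ and the residue argument are due to Ax \cite{Ax}. The logarithmic variables and the final count of fiber dimensions come from \cite{Benirschke}, where the case of two poles is credited to Lerer. That the image of $dh$ is constant is also known: it is the geometric form of Ax's descent to the constants, and the commutative case of a key step in \cite{BCFN}. Closest to our point of view are \cite{Ax72} and the work of Kowalski \cite{Kowalski14,Kowalski}, which treat Ax's theorem through analytic subgroups and local images of maps such as $h$. The two proofs in \cite{Kowalski} start from general theorems on principal connections.

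\subsection{Bi-algebraic varieties}
Let $B$ be a small ball in the smooth locus of $\widetilde S$. The variety $S$ is {\em bi-algebraic} if the Zariski closure of $\phi(B)$ has dimension $\dim S$. The structure theorems and the Andr\'e-Oort results of \cite{Benirschke}, which we do not revisit, use Ax-Schanuel through the following criterion, see \cite[Cor.~5.5]{Benirschke}.

\begin{cor}\label{cor:bi}
The sets $\phi(B)$ and $A(S\times V)$ have the same Zariski closure. Hence $S$ is bi-algebraic exactly when $\dim A(S\times V)=\dim S$.
\end{cor}

\section{Periods and logarithms in genus zero}\label{sec:periods}

We recall the formula for the periods from \cite[\S 2, \S 4]{Benirschke}, together with its derivation.

\begin{convention}
We assume that $\mu$ has $m+1\geq1$ zeros and $n+2\geq2$ poles. In the remaining strata all periods are algebraic functions, so $\Sigma=\Omega$ and \eqref{eq:atypical} never holds.
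\end{convention}

Place one zero at $x_0=0$ and two poles at $y_0=1$ and $\infty$. A point $s\in\St$ is then a differential
\[
\omega=\lambda\prod_{j=0}^m(z-x_j)^{d_j}\prod_{l=0}^n(z-y_l)^{-e_l}\,dz,
\]
where $\lambda\in\CC^*$, the points $x_j,y_l\in\CC$ are pairwise distinct, and the exponents are prescribed by $\mu$. Partial fractions give
\[
\omega=dg+\sum_{l=0}^n R_l\,\frac{dz}{z-y_l},
\]
with $g$ a linear combination of powers of $z$ and of the $(z-y_l)^{-1}$. Since the poles stay distinct, the coefficients of $g$ and the residues $R=(R_0,\ldots,R_n)$ are regular functions on $\St$. Integrating along a path from $x_0$ to $x_j$ yields
\begin{equation}\label{eq:period}
\int_{x_0}^{x_j}\omega=F^{alg}_j+\sum_{l=0}^nR_l\log w_{jl},\qquad j=1,\ldots,m,
\end{equation}
where
\[
F^{alg}_j=g(x_j)-g(x_0),\qquad w_{jl}=\frac{y_l-x_j}{y_l},
\]
and the path determines the branches of the logarithms. The period coordinates $\phi$ consist of these $m$ integrals and of $2\pi iR$.

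Put $k=m(n+1)$ and $w=(w_{jl}):\St\to(\CC^*)^k$. For $r\in\CC^{n+1}$ define a linear map $T_r:\CC^k\to\CC^m$, and from it the map $A$, by
\[
T_r(v)=2\pi i\Big(\sum_{l=0}^n r_lv_{jl}\Big)_{j=1,\ldots,m},\qquad
A(s,v)=\big(F^{alg}(s)+T_{R(s)}(v),\,2\pi iR(s)\big).
\]
With $\theta=\frac1{2\pi i}\log w$, equation \eqref{eq:period} becomes
\begin{equation}\label{eq:phi}
\phi(s)=A(s,\theta(s)).
\end{equation}

\section{Residue cosets and the fiber rank}\label{sec:setup}

\begin{definition}[{\cite[Def.~4.1]{Benirschke}}]
If $W'\subseteq(\CC^*)^k$ is a translate of a subtorus, the irreducible components $W$ of $w^{-1}(W')$ are called {\em torus cosets}. If moreover $Q\subseteq\CC^{n+1}$ is an algebraic subvariety, the irreducible components of $W\cap R^{-1}(Q)$ are called {\em residue cosets}.
\end{definition}

Let $X\subseteq\St$ be an irreducible subvariety. The smallest translate $W'_X$ of a subtorus containing $w(X)$ is obtained by fixing the value of each monomial $w^a$, $a\in\ZZ^k$, that is constant on $X$. Its direction is the rational subspace
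\[
L_X=\{v\in\CC^k\,|\,a\cdot v=0\text{ for all $a\in\ZZ^k$ with $w^a$ constant on $X$}\}.
\]
If $w^a$ is constant, then $a\cdot\theta$ is locally constant, and conversely. So on any connected space over $X$, a branch of $\theta$ takes values in one translate of $L_X$. For $X=S$, the translate containing $\theta(\widetilde S)$ is $V$. It exponentiates to $W'_S$ and is the affine space associated with $S$ in \cite{Benirschke}. In these terms
\[
\fib(X)=\max_{s\in X}\,\dim T_{R(s)}(L_X),
\]
and the maximum is attained on a dense Zariski open subset of $X$.

The set $\Omega$ is the image of $S\times V$ under the algebraic map
\[
\rho:\St\times\CC^k\to\St\times\calP,\qquad \rho(s,v)=(s,A(s,v)).
\]
It is therefore irreducible and constructible, and
\begin{equation}\label{eq:dimOmega}
\dim\Omega=\dim S+\fib(S),\qquad\codim_\Omega\Sigma=\fib(S).
\end{equation}
The graph $\Sigma$ need not be closed. As usual it carries the analytic structure coming from $\widetilde S$, so the components of $Z\cap\Sigma$ are the images of those of $(\pi\times\phi)^{-1}(Z)$.

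The second part of the next lemma is observed in \cite[Rem.~5.2]{Benirschke}. A bar denotes Zariski closure.

\begin{lemma}\label{lemma:fib}
Let $X\subseteq X'\subseteq\St$ be irreducible subvarieties.
\begin{enumerate}
\item One has $\fib(X)\leq\fib(X')$.
\item Equality holds if $X'\subseteq w^{-1}(W'_X)\cap R^{-1}(\overline{R(X)})$. In particular, $X$ lies in a residue coset of the same fiber rank.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from $L_X\subseteq L_{X'}$. In (2), the same monomials are constant on $X$ and on $X'$, so $L_{X'}=L_X$. The condition $\dim T_r(L_X)\leq\fib(X)$ is Zariski closed in $r$ and holds on $R(X)$, hence on $R(X')$. This gives equality. For the last assertion, choose a component $W$ of $w^{-1}(W'_X)$ containing $X$, and let $X'$ be a component of $W\cap R^{-1}(\overline{R(X)})$ containing $X$.
\end{proof}

\section{Proof of Ax-Schanuel in genus zero}\label{sec:proof}

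\begin{proof}[Proof of Theorem \ref{thm:bound}]
Let $Y\subseteq X\times\CC^k$ be the Zariski closure of
\[
\Gamma=\{(s,\theta(s))\,|\,s\in B\}.
\]
Since $\Gamma$ is a connected manifold, the identity theorem shows that $Y$ is irreducible and that every non-empty open subset of $\Gamma$ is Zariski dense in $Y$. The projection $Y\to X$ is dominant. On the smooth locus $Y^{sm}$ consider the algebraic $\CC^k$-valued one-form
\[
\eta=\Big(\frac1{2\pi i}\frac{dw_{jl}}{w_{jl}}-dv_{jl}\Big)_{j,l}.
\]
The points $(s,v)\in Y^{sm}$ at which $\eta$ has maximal rank and $\dim T_{R(s)}(L_X)=\fib(X)$ form a non-empty Zariski open set. Choose such a point $q_0=(s_0,v_0)$ on $\Gamma$, and let
\[
G=\eta(\calT_{q_0}Y)\subseteq\CC^k
\]
be the image of the tangent space at $q_0$.

\begin{claim}\label{claim:constant}
The form $\eta$ takes values in $G$ at every point of $Y^{sm}$.
\end{claim}

Near $q_0$ we have $\eta=dh$, where $h(s,v)=\theta(s)-v$. By the constant rank theorem, $h$ is a submersion from a neighborhood $N\subseteq Y^{sm}$ of $q_0$ onto a locally closed submanifold $M\subseteq\CC^k$. Since $h$ vanishes on $\Gamma$,
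\[
\eta(\calT_qY)=\calT_{h(q)}M=\calT_0M=G\qquad\text{for all }q\in N\cap\Gamma.
\]
The condition $\eta(\calT_qY)\subseteq G$ is Zariski closed in $q\in Y^{sm}$, and $N\cap\Gamma$ is Zariski dense. The claim follows.

\begin{claim}\label{claim:residue}
$L_X\subseteq G$.
\end{claim}

Let $Y'$ be a normal projective variety containing $Y^{sm}$ as a dense open subset, and let $D\subseteq Y'$ be a prime divisor. The integral of $\eta$ over a small loop in $Y^{sm}$ around a general point of $D$ is the vector
\[
\ord_D(w)=(\ord_Dw_{jl})_{j,l}\in\ZZ^k,
\]
because $v$ is single-valued. By Claim \ref{claim:constant}, the span $E$ of these vectors, for all $D$, is contained in $G$. Suppose $a\in\ZZ^k$ is orthogonal to $E$. Then $w^a$ has neither zeros nor poles on $Y'$, so it is constant on $Y$, and hence on $X$. Thus $a$ is orthogonal to $L_X$. As $E$ is defined over $\QQ$, it is cut out by such vectors $a$. Therefore $L_X\subseteq E\subseteq G$, as claimed.

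We can now count dimensions. The kernel of $\eta$ at $q_0$ contains $\calT_{q_0}\Gamma$, and the image contains $L_X$ by Claim \ref{claim:residue}. So
\begin{equation}\label{eq:Y}
\dim Y\geq\dim B+\dim L_X.
\end{equation}
By \eqref{eq:phi}, $\rho$ maps $\Gamma$ into $Z$, and hence $Y$ into $\overline Z$. Moreover $\Gamma$, and hence $Y$, lies in $X\times(v_0+L_X)$. The fiber of $\rho|_Y$ through $q_0$ is thus contained in
\[
\{s_0\}\times\big(v_0+(L_X\cap\ker T_{R(s_0)})\big),
\]
which has dimension $\dim L_X-\fib(X)$. Every non-empty fiber of $\rho|_Y$ has dimension at least $\dim Y-\dim Z$. Together with \eqref{eq:Y} this gives
\[
\dim Z\geq\dim Y-\dim L_X+\fib(X)\geq\dim B+\fib(X).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ax}]
A small ball in the smooth locus of $U$ is the graph of a branch of $\phi$ over a connected submanifold $B$ of a period chart, with $\dim B=\dim U$. Since $U$ is irreducible, the Zariski closure $X$ of $B$ contains $\pr_1(U)$. By \eqref{eq:dimOmega}, the hypothesis \eqref{eq:atypical} says that $\dim Z<\dim U+\fib(S)$. Theorem \ref{thm:bound} now yields
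\[
\fib(X)\leq\dim Z-\dim U<\fib(S).
\]
By Lemma \ref{lemma:fib}(2), $X$ lies in a residue coset $S'$ with $\fib(S')=\fib(X)$. By Lemma \ref{lemma:fib}(1), $S'$ does not contain $S$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:bi}]
Identify $B$ with its image in $S$, which is Zariski dense. The graph of $\phi|_B$ lies in the irreducible set $\Omega$. By Theorem \ref{thm:bound} and \eqref{eq:dimOmega}, its Zariski closure has dimension at least $\dim\Omega$. So the graph is Zariski dense in $\Omega$, and its projection $\phi(B)$ is Zariski dense in $A(S\times V)$.
\end{proof}

\begin{remark}
The derivation of \eqref{eq:Y} works for any algebraic map $w$ from a smooth quasi-projective variety to a torus. In that generality, \eqref{eq:Y} is the version in families of Ax's theorem quoted in \cite[Thm.~3.2]{Benirschke}. The two claims above thus take the place of that citation.
\end{remark}

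\section{An example concerning proper residue cosets}\label{sec:example}

The word ``proper'' is not defined in \cite{Benirschke}. The proof given there produces a monomial or residue condition that holds on $\pr_1(U)$ but not on all of $S$, and we have used the word in this sense.

One may prefer a subvariety of $S$. In the notation of the proof of Theorem \ref{thm:ax}, any component of
\[
S\cap w^{-1}(W'_X)\cap R^{-1}(\overline{R(X)})
\]
containing $X$ has fiber rank $\fib(X)$ by Lemma \ref{lemma:fib}, and so is strictly contained in $S$. Furthermore, if $S$ is a component of some $w^{-1}(W')\cap R^{-1}(Q)$ and is the only one containing $X$, then $S'$ itself lies in this intersection, and so $S'\subsetneq S$. In general, however, one cannot require a residue coset of $\St$ that is strictly contained in $S$, even when $S$ is a residue coset.

\begin{example}[A residue coset through an exact differential]
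Let $\mu=(2,2,-2,-2,-2)$, so that
\[
\omega=\lambda\frac{z^2(z-x)^2}{(z-1)^2(z-y)^2}\,dz,\qquad w=(1-x,\,1-x/y).
\]
After a M\"obius transformation, the exact differential $d\big((z^3-1)^{-1}\big)$ gives a point $s^*=(\lambda^*,x^*,y^*)$ with $R(s^*)=0$. The surface $W=\{x=x^*\}$ is a torus coset, and on it
\[
R_0=\lambda\,\frac{d}{dz}\,\frac{z^2(z-x^*)^2}{(z-y)^2}\Big|_{z=1},\qquad
R_1=\lambda\,\frac{d}{dz}\,\frac{z^2(z-x^*)^2}{(z-1)^2}\Big|_{z=y}.
\]
As $y\to\infty$, the non-zero rational function $R_0/\lambda$ tends to $0$, while $R_1/\lambda$ tends to $\infty$. So $R_1/R_0$ is not constant, and $R:W\to\CC^2$ is dominant. The curve $S=\{x=x^*,\lambda=\lambda^*\}$ is therefore a component of $W\cap R^{-1}(\overline{R(S)})$, and hence a residue coset. It has $L_S=\{0\}\times\CC$ and $\fib(S)=1$.

Let $Z=U$ be the point of $\Sigma$ above $s^*$. Then \eqref{eq:atypical} reads $2<2+1$. The only irreducible subvariety strictly contained in $S$ and containing $s^*$ is $\{s^*\}$. It is not a residue coset, because every torus coset and every set $R^{-1}(Q)$ through $s^*$ contains the whole orbit $\CC^*s^*$. The residue coset provided by Theorem \ref{thm:ax} is this orbit, which meets $S$ only in $s^*$.
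\end{example}

\begin{thebibliography}{BCFN}

\bibitem[Ax71]{Ax}
J.~Ax, \emph{On Schanuel's conjectures}, Ann. of Math. (2) \textbf{93} (1971), 252--268.

\bibitem[Ax72]{Ax72}
J.~Ax, \emph{Some topics in differential algebraic geometry. I. Analytic subgroups of algebraic groups}, Amer. J. Math. \textbf{94} (1972), 1195--1204.

\bibitem[BT]{BakkerTsimerman}
B.~Bakker and J.~Tsimerman, \emph{Functional transcendence of periods and the geometric Andr\'e--Grothendieck period conjecture}, arXiv:2208.05182.

\bibitem[Bal]{Baldi}
G.~Baldi, \emph{What makes an algebraic curve special?}, arXiv:2502.06366.

\bibitem[Ben]{Benirschke}
F.~Benirschke, \emph{Bi-algebraic geometry of strata of differentials in genus zero}, arXiv:2310.07523.

\bibitem[BCFN]{BCFN}
D.~Bl\'azquez-Sanz, G.~Casale, J.~Freitag and J.~Nagloo, \emph{A differential approach to Ax-Schanuel, I}, arXiv:2102.03384.

\bibitem[Kir]{Kirby}
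J.~Kirby, \emph{The theory of the exponential differential equations of semiabelian varieties}, Selecta Math. (N.S.) \textbf{15} (2009), 445--486.

\bibitem[KL]{KlinglerLerer}
B.~Klingler and L.~Lerer, \emph{Abelian differentials and their periods: the bi-algebraic point of view}, preprint, 2022.

\bibitem[Kow14]{Kowalski14}
P.~Kowalski, \emph{Ax-Schanuel condition in arbitrary characteristic}, arXiv:1402.1951.

\bibitem[Kow26]{Kowalski}
P.~Kowalski, \emph{The exponential connection and Schanuel's conjecture for power series}, arXiv:2612.50980.

\bibitem[Pil]{Pillay}
A.~Pillay, \emph{Notes on Lie derivatives, algebraic $D$-varieties, and Ax's theorem}, arXiv:2605.12670.

\end{thebibliography}

\end{document}
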